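\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{letterdefinition}[letterthm]{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\cC}{\mathcal C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\scrH}{\mathscr H}
\newcommand{\scrK}{\mathscr K}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
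\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\Leaf}{Leaf}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Weak containment for Jones' representations]{Weak containment and spectral gap for Jones' representations of R.~Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isometry $R:X\to X\ot X$ in a C*-tensor category determines, by a construction of Jones, unitary representations of Richard Thompson's group $F$.
We prove that a representation weakly contained in one of these is either tempered or, locally, shares a subrepresentation with one built from the same $R$.
We show that their spectral gap is given, up to an absolute constant, by the failure of $R$ to be coassociative.
For Jones' Temperley--Lieb representations we determine which representations induced by finite-dimensional ones are weakly contained, and we obtain a continuum of pairwise incomparable exotic C*-algebras of $F$.
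\end{abstract}

\maketitle

\section*{Introduction}

Jones' technology turns a single isometry into a unitary representation of Richard Thompson's group $F$ \cite{Jon17,Jon18}.
The input is small, often just a matrix, while the output acts on an inductive limit of Hilbert spaces.
Brothier and Wijesena began a programme of reading properties of the output from the input \cite{BW25}.
They asked when two such representations are isomorphic, and how far they are from representations induced by finite-dimensional ones.

This article takes up both questions for weak containment, that is, at the level of the group C*-algebra.
It also decides when a Jones representation has almost invariant vectors, a problem of which the amenability of $F$ is one case.

{\bf Background.}
{\it Thompson's group $F$.}
In September 2026 OpenAI announced a proof that $F$ is not amenable \cite{OAI26}; see \cite{KL26,Jus26} for expositions.
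Consequently $F$ has representations that are not tempered, meaning not weakly contained in the regular representation $\la$.
It is natural to look for them among the explicit representations of Jones.

{\it Jones' representations.}
Tensor products of Hilbert spaces, planar algebras and fusion categories all provide an isometry $R:X\to X\ot X$ to which the construction applies.
Earlier work concerns mostly irreducibility and unitary equivalence: see Jones \cite{Jon21} and Aiello \cite{Aie26} for Temperley--Lieb categories, and Brothier and Wijesena \cite{BW24} for the Pythagorean representations of \cite{BJ19a}.
Brothier and Jones used a family of such representations to study the Haagerup property \cite{BJ19b}.

{\it Weak containment.}
The main theorem of \cite{BW25} says that a diffuse Pythagorean representation is {\it Ind-mixing}: it contains no representation induced from a finite-dimensional representation of a non-trivial subgroup.
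The group C*-algebra does not see this property.
Indeed, all Pythagorean representations are weakly equivalent to one and the same quasi-regular representation (Proposition \ref{prop:pyth}).
Weak containment between quasi-regular representations was studied by Bekka and Kalantar \cite{BK20} and by Kalantar and Scarparo \cite{KS22}.
Temperedness on subgroups of $F$ with prescribed support is a main tool in the recent work of Jiang and Wu on the von Neumann algebra of $F$ \cite{JW26}.

{\bf Content and main results.}
Let $X$ be an object of a C*-tensor category $\cC$ and let $R:X\to X\ot X$ be an isometry.
Every $*$-functor $M$ from $\cC$ to Hilbert spaces gives a representation of $F$, which we call a {\it Jones representation of $R$}.
In particular each state $\rho$ on $\End(X)$ gives one, written $\pi_{R,\rho}$.
Each $g\in F$ has a coefficient $c(g)\in\End(X)$, obtained by evaluating its pair of trees with $R$.

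For a finite binary word $\nu$, let $g_{[\nu]}$ be the copy of $g$ supported in the dyadic interval with address $\nu$.
For a representation $\sigma$, put $\sigma_{[\nu]}(g):=\sigma(g_{[\nu]})$.
Our main result holds for every $R$.

\begin{letterthm}\label{thm:dichotomy}
Let $\sigma$ be weakly contained in a Jones representation of $R$.
Then either $\sigma$ is tempered, or there are a word $\nu$ and a state $\rho$ on $\End(X)$ such that $\sigma_{[\nu]}$ and $\pi_{R,\rho}$ have a common non-zero subrepresentation.
\end{letterthm}

For instance, between irreducible non-tempered representations built from isometries $\C^d\to\C^d\ot\C^d$, weak containment is the same as unitary equivalence (Corollary \ref{cor:tensor}).

When $\sigma$ is the trivial representation we have a sharp quantitative statement.
Let $x_0,x_1$ be the standard generators of $F$ and put
$$\Delta:=\sum_{i=0,1}(1-x_i)^*(1-x_i)\in\C[F],\qquad \gap(\pi):=\min\Spec\pi(\Delta).$$

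\begin{letterdefinition}
Let $Z:=(R\ot1)R-(1\ot R)R$. The {\it defect} of $R$ is
$$\dft(R):=\min\Spec\bigl(Z^*Z+R^*(1\ot Z^*Z)R\bigr).$$
\end{letterdefinition}

\begin{letterthm}\label{thm:gap}
There is an absolute constant $C$ such that every Jones representation $\pi$ of every $R$ satisfies
$$\gap(\pi)\geq\dft(R)/C.$$
If the functor defining $\pi$ is injective on $\End(X)$, then $\gap(\pi)\leq\dft(R)$.
\end{letterthm}

Thus, for a matrix $R$, the spectral gap is determined up to a universal factor by one eigenvalue of a matrix.
The lower bound contains the non-amenability of $F$ as a special case, and its proof uses that theorem.

Our last theorem needs a mild assumption on $R$.

\begin{letterdefinition}
The isometry $R$ is {\it stationary} if, for every $g\in F$, the sequence $c(g_{[1^n0]})$ converges in norm to a scalar $\varphi(g)$.
We call $\varphi$ the {\it limit coefficient} of $R$.
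\end{letterdefinition}

If $X$ is simple, then $R$ is stationary and $\varphi=c$.

\begin{letterthm}\label{thm:induced}
Let $\pi$ be a Jones representation of a stationary isometry with limit coefficient $\varphi$.
\begin{enumerate}
\item Assume that $0<|\varphi(g)|<1$ for some $g\in F$, and let $\theta$ be a non-zero finite-dimensional representation of a subgroup $H\subset F$.
Then $\pi$ and $\Ind_H^F\theta$ have no common non-zero subrepresentation.
Moreover, $\Ind_H^F\theta$ is weakly contained in $\pi$ if and only if $H$ is amenable.
\item Assume that $\varphi$ is not tempered, and let $\pi'$ be a Jones representation of a stationary isometry with limit coefficient $\varphi'\neq\varphi$.
Then every representation weakly contained in both $\pi$ and $\pi'$ is tempered.
\end{enumerate}
\end{letterthm}

We illustrate these theorems with Jones' representations $\pi_q$, $q\geq4$, built from the trivalent vertex of the Temperley--Lieb--Jones category with loop value $\sqrt q$.

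\begin{lettercor}\label{cor:TL}
We have $\gap(\pi_q)\asymp1/q$, and there is $q_0$ such that the following hold.
\begin{enumerate}
\item The algebras $C^*_{\pi_q}(F)$, $q>q_0$, are exotic group C*-algebras, and no $\pi_q$ with $q>q_0$ is weakly contained in another.
\item For $q>q_0$ one can choose irreducible representations $\sigma_q$ weakly contained in $\pi_q$ that are pairwise weakly inequivalent, and none of which is weakly equivalent to a representation induced by a finite-dimensional one.
\end{enumerate}
\end{lettercor}

Part (2) is a C*-algebraic counterpart of the theorem of \cite{BW25}.
For groups containing a non-abelian free group, a continuum of exotic C*-algebras is provided by the $\ell^p$-completions \cite{BG13,Oka14}. These form a chain, whereas ours form an antichain.

The introduction of \cite{BW25} also lists three open approximation problems for $F$.
The group is now known to be sofic \cite{CJM26} and not weakly amenable \cite{Fuj26}.
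We do not settle the third problem, exactness.
Nor do we determine exactly which Jones representations are tempered.

{\bf Plan of the article.}
Section \ref{sec:prelim} fixes notation and recalls Jones' construction.
In Section \ref{sec:tools} we attach a projection to each dyadic interval, recording that a vector is already determined at the scale of that interval.
These projections commute and decompose the Hilbert space according to finite binary trees.
On large trees the group acts as in its regular representation.

Section \ref{sec:main} proves Theorems \ref{thm:dichotomy}, \ref{thm:gap} and \ref{thm:induced}.
The first and the last do not use non-amenability.
Section \ref{sec:examples} treats examples and proves Corollary \ref{cor:TL}.

\section{Preliminaries}\label{sec:prelim}

{\bf Convention.}
Groups are discrete, representations are unitary, and inner products are linear in the first variable.

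\subsection{Unitary representations of discrete groups}
We write $\sigma\prec\pi$, and say that $\sigma$ is {\it weakly contained} in $\pi$, when $\|\sigma(a)\|\leq\|\pi(a)\|$ for all $a\in\C[G]$.
A positive definite function is {\it tempered} when its GNS representation is.
The C*-algebra $C^*_\pi(G)$ generated by $\pi(G)$ is an {\it exotic} group C*-algebra if $\la\prec\pi$ and its norm on $\C[G]$ is neither the reduced nor the full norm.
We use three standard facts, see \cite[Appendices F and G]{BHV} and \cite[2.10.2]{Dix}.
\begin{enumerate}[(W1)]
\item Weak containment and temperedness pass to restrictions to subgroups.
If diagonal coefficients of unit vectors of $\pi$ converge pointwise to $\varphi$, then the GNS representation of $\varphi$ is weakly contained in $\pi$.
\item If $\theta$ is a non-zero finite-dimensional representation of $H\subset G$, then $\Ind_H^G\theta$ is tempered if and only if $H$ is amenable.
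(For the forward direction, $\theta$ is then tempered, hence so is $\theta\ot\bar\theta$, which contains $1_H$.)
\item If $(\sigma,\scrK)\prec(\pi,\scrH)$, then there is a unital $*$-representation $\tilde\sigma$ of $B(\scrH)$ on a Hilbert space containing $\scrK$ such that $\tilde\sigma(\pi(g))\xi=\sigma(g)\xi$ for $g\in G$ and $\xi\in\scrK$.
\end{enumerate}

\subsection{Thompson's group $F$}
We refer to \cite{CFP} for details.

{\bf Trees.}
A {\it vertex} is a finite binary word. The {\it descendants} of $\nu$ are the words $\nu\mu$, and two vertices are {\it disjoint} if neither descends from the other.
A {\it tree} $t$ is a finite rooted subtree of the infinite binary tree in which each vertex has two children or none.
Its vertices split into leaves $\Leaf(t)$ and interior vertices $\Int(t)$.
We write $t_n$ for the tree whose leaves are the words of length $n$, and $t^\nu$ for the part of $t$ rooted at $\nu$.
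A {\it forest} is a finite list of trees, and $f\circ t$ is obtained by attaching the trees of $f$ to the leaves of $t$ in order.

{\bf The group.}
Let $s,t$ be trees with leaves $\nu_1,\dots,\nu_k$ and $\omega_1,\dots,\omega_k$, listed from left to right.
The element $[t,s]\in F$ is the homeomorphism $\nu_iw\mapsto\omega_iw$ of the space of infinite binary words.
We have $[f\circ t,f\circ s]=[t,s]$ and $[t,s][s,r]=[t,r]$.

We write $g\cdot\nu=\omega$ if $g(\nu w)=\omega w$ for all infinite words $w$.
If $\nu$ and $\omega$ each contain both digits, then some $g\in F$ satisfies $g\cdot\nu=\omega$.
To see this, take trees having $\nu$ and $\omega$ as leaves, and split other leaves until the numbers of leaves on each side agree.

An element $a\in\C[F]$ has {\it level $n$} if every group element in its support has the form $[t,t_n]$.
Each $a$ has level $n$ for all large $n$.

{\bf Local copies.}
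The element $g_{[\nu]}$ sends $\nu w$ to $\nu g(w)$ and fixes all other infinite words.
The map $g\mapsto g_{[\nu]}$ is an injective homomorphism, which we extend linearly, and $(g_{[\mu]})_{[\nu]}=g_{[\nu\mu]}$.
The generator $x_0$ is given by the two trees with three leaves, and $x_1=(x_0)_{[1]}$.

\begin{theorem}[OpenAI \cite{OAI26}]\label{thm:OAI}
The group $F$ is not amenable. Equivalently, $\kappa:=\gap(\la)>0$.
\end{theorem}

The element $m:=1-\Delta/8$ is a symmetric probability measure on $F$ of level $3$.
It is positive in every representation, and $\|\la(m)\|=1-\kappa/8$.

\subsection{Definition of Jones' representations}
Let $\cC$ be a strict C*-tensor category \cite{NT13}; we require neither duals nor a simple unit.
Fix a non-zero object $X$ and an isometry $R\in\Hom(X,X\ot X)$.
Replacing each branching by $R$ turns a forest $f$ with $k$ roots and $l$ leaves into an isometry $\Phi(f)\in\Hom(X^{\ot k},X^{\ot l})$.

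Let $M$ be a linear $*$-functor from $\cC$ to Hilbert spaces.
For a tree $t$ with $k$ leaves put $\scrH_t:=M(X^{\ot k})$.
The isometries $M(\Phi(f)):\scrH_t\to\scrH_{f\circ t}$ form a directed system.
Let $\scrH$ be its completed limit, which we assume non-zero, and write $[t,\xi]$ for the class of $\xi\in\scrH_t$.
The formula
$$\pi([t,s])[s,\xi]:=[t,\xi]$$
defines a representation of $F$ on $\scrH$ \cite{Jon18}.
We call it a {\it Jones representation of $R$}.

The {\it coefficient} of $g=[t,s]$ is $c(g):=\Phi(t)^*\Phi(s)\in\End(X)$. It does not depend on the choice of $(t,s)$, and we extend $c$ linearly.
The compression of $\pi(g)$ to $M(X)\subset\scrH$ is $M(c(g))$.
From the definitions,
\begin{equation}\label{eq:transfer}
c(g_{[0]})=R^*(c(g)\ot1)R,\qquad c(g_{[1]})=R^*(1\ot c(g))R.
\end{equation}
Since $2-c(x_0)-c(x_0)^*=Z^*Z$, this gives
\begin{equation}\label{eq:defect}
\dft(R)=\min\Spec c(\Delta)\in[0,8].
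\end{equation}
By \eqref{eq:transfer}, $R$ is stationary whenever all $c(g)$ are scalars. It is also stationary whenever the powers of the map $a\mapsto R^*(1\ot a)R$ converge pointwise to a map with scalar values.

{\bf Representations from states.}
For a state $\rho$ on $\End(X)$, let $M_\rho(Y)$ be the Hilbert space obtained from $\Hom(X,Y)$ and the form $\langle a,b\rangle=\rho(b^*a)$.
Morphisms act by composition.
We write $\pi_{R,\rho}$ for the resulting Jones representation.
The vector $1_X$ has diagonal coefficient $\rho\circ c$.

{\bf Tensor representations.}
If $\cC$ is the category of Hilbert spaces, $X=\fH$ and $M$ is the identity, we write $\pi_R$ and call it a {\it tensor representation}.
For any tree $t$, the space $\scrH$ is then the tensor product of copies of $\scrH$ indexed by $\Leaf(t)$.
Hence each $(\pi_R)_{[\nu]}$ is a multiple of $\pi_R$.
If $\dim\fH<\infty$, then $M_\rho(Y)\cong Y\ot\C^{\operatorname{rank}\rho}$ naturally in $Y$, so each $\pi_{R,\rho}$ is a multiple of $\pi_R$.

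\section{Tools and general results for Jones' representations}\label{sec:tools}

In this section we fix $R:X\to X\ot X$.

\subsection{Local vacuum projections}

\begin{definition}
A {\it vacuum structure} for $R$ on a representation $(\pi,\scrH)$ of $F$ is a family of $*$-homomorphisms $j_\nu:\End(X)\to B(\scrH)$, indexed by vertices, such that the projections $P_\nu:=j_\nu(1)$ satisfy:
\begin{enumerate}[(V1)]
\item they commute, and $P_\nu\leq P_\omega$ if $\omega$ descends from $\nu$;
\item $\pi(g)P_\nu\pi(g)^*=P_\omega$ if $g\cdot\nu=\omega$;
\item $\prod_{|\nu|=n}P_\nu\to1$ strongly as $n\to\infty$;
\item $P_\nu\,\pi(g_{[\nu]})\,P_\nu=j_\nu(c(g))$ for all $g\in F$.
\end{enumerate}
We put $Q_\nu:=1-P_\nu$, so that $Q_\omega\leq Q_\nu$ if $\omega$ descends from $\nu$.
\end{definition}

\begin{proposition}\label{prop:structure}
Every Jones representation of $R$ has a vacuum structure for $R$.
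If $\pi$ has one, then so does $\pi_{[\nu]}$, namely $(j_{\nu\mu})_\mu$.
\end{proposition}

\begin{proof}
Let $t$ be a tree having $\nu$ as a vertex.
For $a\in\End(X)$, define $j_\nu(a)$ on $\scrH_t$ to be
$$M\bigl(1\ot\Phi(t^\nu)\,a\,\Phi(t^\nu)^*\ot1\bigr),$$
where the two identities correspond to the leaves on the left and on the right of $t^\nu$.
As every $\Phi(f)$ is an isometry, these operators are compatible with the directed system.
They define a $*$-homomorphism $j_\nu$.
The range of $P_\nu$ is the closure of the union of the spaces $\scrH_r$, where $r$ runs over the trees having $\nu$ as a leaf.

If $\omega$ descends from $\nu$, each such $r$ is contained in a tree having $\omega$ as a leaf. So $P_\nu\leq P_\omega$.
For disjoint vertices the defining morphisms act on different tensor factors, so they commute.
This proves (V1).

Suppose that $g\cdot\nu=\omega$, and write $g=[t,s]$ with $\nu$ a vertex of $s$.
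Then $t^\omega=s^\nu$, and these two subtrees occupy the same leaf positions.
Thus $P_\nu$ on $\scrH_s$ and $P_\omega$ on $\scrH_t$ are given by the same morphism.
Since $s$ may be taken arbitrarily large, (V2) follows.

The product in (V3) is the identity on $\scrH_{t_n}$, and these subspaces increase with dense union.

Finally, let $g=[t,s]$ and let $\xi,\eta\in\scrH_r$ with $\nu\in\Leaf(r)$.
The element $g_{[\nu]}$ is represented by the two trees obtained by attaching $t$ and $s$ to $r$ at $\nu$.
Hence
$$\langle\pi(g_{[\nu]})\xi,\eta\rangle=\langle M(1\ot\Phi(s)\ot1)\xi,\,M(1\ot\Phi(t)\ot1)\eta\rangle=\langle j_\nu(c(g))\xi,\eta\rangle,$$
which is (V4).

For the last statement, (V1), (V2) and (V4) are inherited directly.
Condition (V3) follows from $\prod_{|\mu|=n}P_{\nu\mu}\geq\prod_{|\omega|=n+|\nu|}P_\omega$.
\end{proof}

{\bf For the rest of this section, $(\pi,\scrH)$ is a non-zero representation with a vacuum structure for $R$.}

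\subsection{Decomposition along trees}
For a tree $r$ and for $n\geq0$, define the projections
$$E_r:=\prod_{\nu\in\Int(r)}Q_\nu\prod_{\nu\in\Leaf(r)}P_\nu,\qquad D_n:=\prod_{|\nu|=n}Q_\nu.$$
Call $r$ {\it $n$-deep} if all words of length $n$ are interior vertices of $r$.
Equivalently, $r=f\circ t_n$ where no tree of $f$ is reduced to its root.

\begin{lemma}\label{lem:trees}
The $E_r$ are pairwise orthogonal and sum to $1$.
The projection $D_n$ is the sum of the $E_r$ over the $n$-deep trees.
If $g=[t,t_n]$ and $f\circ t_n$ is $n$-deep, then
\begin{equation}\label{eq:covariance}
\pi(g)\,E_{f\circ t_n}\,\pi(g)^*=E_{f\circ t}.
\end{equation}
\end{lemma}

\begin{proof}
Given two distinct trees, some vertex is a leaf of one and an interior vertex of the other. This gives orthogonality.

Put $S_n(\nu):=\prod_{|\mu|=n}P_{\nu\mu}$.
By (V1) we have $S_0(\nu)=P_\nu$ and
$$S_{n+1}(\nu)=P_\nu+Q_\nu\,S_n(\nu0)\,S_n(\nu1).$$
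Iterating, $S_n(\varnothing)$ is the sum of the $E_r$ over the trees $r\subset t_n$.
By (V3), the sum of all the $E_r$ is $1$.

By (V1), $Q_\nu E_r$ equals $E_r$ if $\nu\in\Int(r)$ and equals $0$ otherwise. This gives the formula for $D_n$.

In $E_{f\circ t_n}$ each leaf $\nu$ of $t_n$ contributes a factor $Q_\nu$.
The factors coming from $\Int(t_n)$ are therefore redundant, by (V1).
Similarly, the factors of $E_{f\circ t}$ coming from $\Int(t)$ are redundant.
By (V2), conjugation by $\pi(g)$ matches the remaining factors one by one.
\end{proof}

The next proposition is the main tool of the article.
It combines Fell's absorption argument with the familiar fact that $F$ moves large finite trees freely.

\begin{proposition}\label{prop:deep}
If $a\in\C[F]$ has level $n$, then $\|\pi(a)D_n\|\leq\|\la(a)\|$.
\end{proposition}

\begin{proof}
For each $k$ fix a tree $v_k$ with $k$ leaves.
For a tree $r$ with $k=k(r)$ leaves put $h_r:=[r,v_k]$.
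The pair $(h_r,k(r))$ determines $r$, since $h_r$ sends the leaves of $v_k$ to those of $r$.
By Lemma \ref{lem:trees},
$$W:\scrH\to\ell^2(F)\ot\ell^2(\N)\ot\scrH,\qquad W\xi:=\sum_r\delta_{h_r}\ot\delta_{k(r)}\ot\pi(h_r)^*E_r\xi$$
is an isometry.

Let $g=[t,t_n]$, let $r=f\circ t_n$ be $n$-deep, and let $\xi\in E_r\scrH$.
Put $r':=f\circ t$.
Then $k(r')=k(r)$ and $h_{r'}=gh_r$, and $\pi(g)\xi\in E_{r'}\scrH$ by \eqref{eq:covariance}.
Therefore
$$W\pi(g)\xi=\delta_{gh_r}\ot\delta_{k(r)}\ot\pi(h_r)^*\xi=(\la(g)\ot1\ot1)W\xi.$$
It follows that $W\pi(a)D_n=(\la(a)\ot1\ot1)WD_n$, which gives the inequality.
\end{proof}

\subsection{Limit coefficients}
Say that a representation $\sigma$ {\it has limit coefficient $\varphi$} if, for every word $w$ and every $g\in F$,
$$\sigma(g_{[w1^n0]})\longrightarrow\varphi(g)\,1$$
in the weak operator topology.
This property passes to subrepresentations and to each $\sigma_{[\nu]}$.
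A non-zero representation has at most one limit coefficient.
Weak limits of group elements were used by Jones to distinguish his representations up to unitary equivalence \cite{Jon21}.

\begin{lemma}\label{lem:limit}
Assume that $R$ is stationary with limit coefficient $\varphi$.
Then $\pi$ has limit coefficient $\varphi$.
If moreover $|\varphi(g)|<1$ for some $g\in F$, then $\la\prec\pi$.
\end{lemma}

\begin{proof}
Put $\nu=w1^k$. For $\xi,\eta\in P_\nu\scrH$, condition (V4) gives
$$\langle\pi(g_{[\nu1^n0]})\xi,\eta\rangle=\langle j_\nu(c(g_{[1^n0]}))\xi,\eta\rangle\longrightarrow\varphi(g)\langle\xi,\eta\rangle.$$
By (V1) and (V3), the spaces $P_{w1^k}\scrH$ increase with dense union. The first statement follows.

Now assume that $|\varphi(g)|<1$. Then some $h\in F$ satisfies $\|c(h)\|<1$.
For any vertex $\nu$ and any $\eta\neq0$, at least one of $Q_\nu\eta$ and $Q_\nu\pi(h_{[\nu]})\eta$ is non-zero.
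Indeed, if $Q_\nu\eta=0$, then $\|P_\nu\pi(h_{[\nu]})\eta\|<\|\eta\|$ by (V4).
By (V2), $\pi(h_{[\nu]})$ commutes with $Q_\omega$ whenever $\omega$ is disjoint from $\nu$.
Treating the vertices of length $n$ one after another, we obtain a non-zero vector in $D_n\scrH$.

So there is a unit vector $\xi_n\in E_r\scrH$ for some $n$-deep tree $r$.
By \eqref{eq:covariance}, $\langle\pi(g')\xi_n,\xi_n\rangle=0$ for every $g'\neq1$ of level $n$.
These coefficients converge pointwise to $\delta_1$, and (W1) gives $\la\prec\pi$.
\end{proof}

\section{Weak containment}\label{sec:main}

\subsection{The dichotomy}
By Proposition \ref{prop:structure}, the following statement contains Theorem \ref{thm:dichotomy}.

\begin{theorem}\label{thm:main}
Let $\pi$ have a vacuum structure for $R$, and let $\sigma\prec\pi$ be non-tempered.
Then $\sigma_{[\nu]}$ and $\pi_{R,\rho}$ have a common non-zero subrepresentation, for some vertex $\nu$ and some state $\rho$ on $\End(X)$.
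\end{theorem}

\begin{proof}
Let $\scrK$ be the space of $\sigma$, and let $\tilde\sigma$ be given by (W3).

Suppose that $\tilde\sigma(P_\nu)\scrK=0$ for every $\nu$.
Then each $\tilde\sigma(D_n)$ is the identity on $\scrK$.
For $a$ of level $n$ and $\xi\in\scrK$, Proposition \ref{prop:deep} gives
$$\|\sigma(a)\xi\|=\|\tilde\sigma(\pi(a)D_n)\xi\|\leq\|\la(a)\|\,\|\xi\|.$$
So $\sigma$ is tempered, contrary to our assumption.

Hence there are $\nu$ and $\xi\in\scrK$ such that $\eta:=\tilde\sigma(P_\nu)\xi$ is a unit vector.
The formula $\rho(b):=\langle\tilde\sigma(j_\nu(b))\eta,\eta\rangle$ defines a state on $\End(X)$.
Consider the representation $\tau(g):=\tilde\sigma(\pi(g_{[\nu]}))$ of $F$.
By (V4),
$$\langle\tau(g)\eta,\eta\rangle=\rho(c(g))\quad\text{for all }g\in F.$$
The cyclic subspace $\scrK'$ generated by $\eta$ under $\tau$ is therefore equivalent to a subrepresentation of $\pi_{R,\rho}$.

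The subspace $\scrK$ is also $\tau$-invariant, and $\tau$ restricts to $\sigma_{[\nu]}$ on it.
The orthogonal projection from $\scrK'$ to $\scrK$ is an intertwiner.
It is non-zero because $\langle\eta,\xi\rangle=1$.
Its polar decomposition provides the common subrepresentation.
\end{proof}

\begin{corollary}\label{cor:tensor}
Let $\pi_R$ be a tensor representation with $\dim\fH<\infty$.
An irreducible non-tempered tensor representation $\pi_{R'}$ is weakly contained in $\pi_R$ if and only if it is contained in $\pi_R$.
\end{corollary}

\begin{proof}
Suppose that $\pi_{R'}\prec\pi_R$.
Each $(\pi_{R'})_{[\nu]}$ is a multiple of $\pi_{R'}$, and each $\pi_{R,\rho}$ is a multiple of $\pi_R$.
By Theorem \ref{thm:main} there is thus a non-zero intertwiner from $\pi_{R'}$ to $\pi_R$.
It is a multiple of an isometry since $\pi_{R'}$ is irreducible. The converse is clear.
\end{proof}

\subsection{Spectral gap}
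We first show that an almost invariant vector is locally close to the vacuum, at a linear rate.

\begin{proposition}\label{prop:hardy}
There is an absolute constant $K$ such that, for every representation $\pi$ with a vacuum structure and every vector $\xi$,
$$\|Q_{01}\xi\|\leq K\,\langle\pi(\Delta)\xi,\xi\rangle^{1/2}.$$
\end{proposition}

\begin{proof}
Put $\nu:=01$.
For each of the eight words $\mu$ of length $3$, fix $h_\mu\in F$ with $h_\mu\cdot\nu=\nu\mu$.
Let $L$ bound the word lengths, with respect to $x_0$ and $x_1$, of the $h_\mu$ and of the two elements $(x_i)_{[\nu]}$.
Put $\ep:=\langle\pi(\Delta)\xi,\xi\rangle^{1/2}$.
Each of these elements, and each of their inverses, moves $\xi$ by at most $L\ep$.
Define
$$D:=\prod_{|\mu|=3}Q_{\nu\mu},\qquad a:=\|Q_\nu\xi\|,\qquad b:=\|D\xi\|,\qquad \gamma:=\|\la(m)\|.$$
By Theorem \ref{thm:OAI} we have $\gamma<1$.

{\bf Claim 1:} $a^2-b^2\leq16L\ep a$.

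By (V1) and (V2),
$$a\geq\|Q_{\nu\mu}\xi\|=\|Q_\nu\pi(h_\mu)^*\xi\|\geq a-L\ep.$$
Hence $a^2-\|Q_{\nu\mu}\xi\|^2\leq2L\ep a$.
The projections involved commute, so $Q_\nu-D\leq\sum_{|\mu|=3}(Q_\nu-Q_{\nu\mu})$.
The claim follows.

{\bf Claim 2:} $b\leq\gamma a+L\ep$.

Put $T:=\pi(m_{[\nu]})$. This is a self-adjoint operator, and $\|T\xi-\xi\|\leq L\ep$.
Proposition \ref{prop:deep}, applied to $\pi_{[\nu]}$, gives $\|TD\|\leq\gamma$.
If $g$ has level $3$, then by (V2) the operator $\pi(g_{[\nu]})$ maps $D\scrH$ into $Q_{\nu(g\cdot000)}\scrH\subset Q_\nu\scrH$.
Thus $TD=Q_\nu TD$, and
$$b^2=\langle\xi,D\xi\rangle\leq|\langle T\xi,D\xi\rangle|+L\ep b=|\langle Q_\nu\xi,TD\xi\rangle|+L\ep b\leq\gamma ab+L\ep b.$$
This proves the claim.

The two claims give $(1-\gamma^2)a^2\leq18L\ep a+L^2\ep^2$.
So either $a\leq L\ep$, or $(1-\gamma^2)a\leq19L\ep$.
We may take $K:=19L/(1-\gamma^2)$.
\end{proof}

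\begin{proof}[Proof of Theorem \ref{thm:gap}]
Keep the notation $\nu,L,K,\ep$, with $\xi$ a unit vector.
Put $\eta:=P_\nu\xi$, so that $\|\xi-\eta\|\leq K\ep$.
Each $(x_i)_{[\nu]}$ moves $\eta$ by at most $(L+2K)\ep$.
By (V4) and \eqref{eq:defect},
$$\dft(R)\,\|\eta\|^2\leq\langle j_\nu(c(\Delta))\eta,\eta\rangle=\langle\pi(\Delta_{[\nu]})\eta,\eta\rangle\leq2(L+2K)^2\ep^2.$$
Since $\|\eta\|^2\geq1-K^2\ep^2$ and $\dft(R)\leq8$, we obtain
$$\dft(R)\leq C\ep^2\quad\text{with}\quad C:=2(L+2K)^2+8K^2.$$
Taking the infimum over $\xi$ gives the lower bound.

The compression of $\pi(\Delta)$ to $M(X)$ is $M(c(\Delta))$.
If $M$ is injective on $\End(X)$, this operator has the same spectrum as $c(\Delta)$.
This gives the upper bound.
\end{proof}

\begin{corollary}
A tensor representation with $\dim\fH<\infty$ has almost invariant vectors if and only if $\fH$ contains a non-zero invariant vector.
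\end{corollary}

\begin{proof}
If $\gap(\pi_R)=0$, then $\dft(R)=0$ and the matrix $c(\Delta)$ has a non-zero kernel.
A vector in this kernel is fixed by $x_0$ and $x_1$. The converse is clear.
\end{proof}

\subsection{Induced representations}
The next lemma holds in any group $G$.

\begin{lemma}\label{lem:induced}
Let $\sigma=\Ind_H^G\theta$ with $\theta$ finite-dimensional, and let $(g_n)$ be a sequence of pairwise commuting elements of $G$.
If $\sigma(g_n)\xi\to z\xi$ weakly for some $\xi\neq0$ and $z\in\C$, then $|z|\in\{0,1\}$.
\end{lemma}

\begin{proof}
Write the space of $\sigma$ as $\bigoplus_{p\in G/H}\scrK_p$, where each $\scrK_p$ is finite-dimensional and $\sigma(g)\scrK_p=\scrK_{gp}$.
Let $S$ be the weak operator limit of $\sigma(g_n)$ along a free ultrafilter $\mathcal U$.
Let $Y$ be the set of $p$ for which $g_np$ is constant, equal to $p'$ say, on a set of indices belonging to $\mathcal U$.

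If $p\notin Y$, then $S$ vanishes on $\scrK_p$.
If $p\in Y$, then $S$ restricts to a limit of unitaries $\scrK_p\to\scrK_{p'}$. This limit is unitary because the dimension is finite.
The map $p\mapsto p'$ is injective on $Y$, since each $g_n$ acts injectively.
The set $Y$ is invariant under each $g_k$, because $g_k$ commutes with all the $g_n$.
As $p'=g_kp$ for some $k$, we get $p'\in Y$.

Thus $S$ is the direct sum of an isometry of $\bigoplus_{p\in Y}\scrK_p$ and of the zero operator.
Since $S\xi=z\xi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induced}]
Theorem \ref{thm:main} and Lemma \ref{lem:limit}, the latter applied to $\pi_{R,\rho}$, give the following statement.
\begin{itemize}
\item[$(*)$] Suppose that $\sigma$ is not tempered and is weakly contained in a representation with a vacuum structure for a stationary isometry with limit coefficient $\varphi$. Then some $\sigma_{[\nu]}$ has a non-zero subrepresentation with limit coefficient $\varphi$.
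\end{itemize}

{\bf (1)} Put $\sigma:=\Ind_H^F\theta$ and take $g$ with $0<|\varphi(g)|<1$.
For a fixed vertex $\nu$, the elements $g_{[\nu1^n0]}$, $n\geq0$, have disjoint supports and so commute.
By Lemma \ref{lem:induced}, no $\sigma_{[\nu]}$ has a non-zero subrepresentation with limit coefficient $\varphi$.

Taking $\nu=\varnothing$ and using Lemma \ref{lem:limit}, we see that $\sigma$ and $\pi$ have no common non-zero subrepresentation.
If $\sigma\prec\pi$, then $\sigma$ is tempered by $(*)$, and $H$ is amenable by (W2).
Conversely, if $H$ is amenable, then $\sigma\prec\la\prec\pi$ by (W2) and Lemma \ref{lem:limit}.

{\bf (2)} Suppose that $\sigma$ is weakly contained in $\pi$ and in $\pi'$, and is not tempered.
By $(*)$, some $\sigma_{[\nu]}$ has a non-zero subrepresentation $\tau$ with limit coefficient $\varphi$.

The representation $\tau$ is not tempered.
Otherwise every $\tau_{[1^n0]}$ would be tempered by (W1).
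For a unit vector $\xi$, the function $\varphi$ is the pointwise limit of $g\mapsto\langle\tau_{[1^n0]}(g)\xi,\xi\rangle$, so it would be tempered as well.

Now $\tau\prec\pi'_{[\nu]}$, and $\pi'_{[\nu]}$ has a vacuum structure by Proposition \ref{prop:structure}.
Applying $(*)$ again, some $\tau_{[\mu]}$ has a non-zero subrepresentation with limit coefficient $\varphi'$.
This subrepresentation also has limit coefficient $\varphi$.
Hence $\varphi=\varphi'$, a contradiction.
\end{proof}

\section{Some classes of examples}\label{sec:examples}

{\bf Temperley--Lieb--Jones representations.}
For real $q\geq4$, consider the Temperley--Lieb--Jones C*-tensor category with loop value $\sqrt q$.
Let $X$ be the second Jones--Wenzl projection, which is a simple object of dimension $q-1$.
Let $R$ be the trivalent vertex, normalised to be an isometry.
We put $\pi_q:=\pi_{R,\rho}$, where $\rho$ is the only state on $\End(X)=\C$.

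The isometry $R$ is stationary with limit coefficient $\varphi_q=c$.
The number $c(x_0)$ is the value of the triangle, see \cite{MPS17,Jon21}. Together with \eqref{eq:transfer} this gives
\begin{equation}\label{eq:TL}
\varphi_q(x_0)=\varphi_q(x_1)=\frac{q-3}{q-2},\qquad\dft(R)=\varphi_q(\Delta)=\frac4{q-2}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:TL}]
The estimate on the gap follows from \eqref{eq:TL} and Theorem \ref{thm:gap}.
Put $q_0:=4+4/\kappa$ and let $q>q_0$.
Then $\varphi_q(\Delta)<\kappa$, so neither $\varphi_q$ nor $\pi_q$ is tempered.

We have $\la\prec\pi_q$ by Lemma \ref{lem:limit}.
Since $\gap(\pi_q)>0$, the trivial representation is not weakly contained in $\pi_q$.
Hence $C^*_{\pi_q}(F)$ is exotic.
The functions $\varphi_q$ are distinct, so Theorem \ref{thm:induced}(2) shows that no $\pi_q$ is weakly contained in another.
This proves (1).

For $a\in\C[F]$, the norm $\|\pi_q(a)\|$ is the supremum of $\|\sigma(a)\|$ over the irreducible $\sigma\prec\pi_q$.
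We can therefore choose an irreducible $\sigma_q\prec\pi_q$ that is not tempered.
By Theorem \ref{thm:induced}(2), these are pairwise weakly inequivalent.
Since $0<\varphi_q(x_0)<1$, Theorem \ref{thm:induced}(1) applies to $\pi_q$. An induced representation $\Ind_H^F\theta\prec\sigma_q$ with $\theta$ finite-dimensional therefore has $H$ amenable.
It is then tempered, and cannot be weakly equivalent to $\sigma_q$.
\end{proof}

{\bf Colourings.}
For integer $q\geq4$ there is a matrix version.
Let $\fH$ have an orthonormal basis $e_{ik}$ indexed by ordered pairs of distinct colours in $\{1,\dots,q\}$, and put
$$Re_{ik}:=(q-2)^{-1/2}\sum_{l\neq i,k}e_{il}\ot e_{lk}.$$
A tree with $n$ leaves is dual to a triangulation of an $(n+1)$-gon.
The vector $\Phi(t)e_{ik}$ is the normalised sum of the $(q-2)^{n-1}$ proper colourings of this triangulation in which the root edge has colours $(i,k)$.
Let $G$ be the union of the two triangulations of $g=[t,s]$, and let $\chi_G$ be its chromatic polynomial.
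Then $c(g)$ is the scalar
$$\frac{\chi_G(q)}{q(q-1)(q-2)^{n-1}}.$$
For $g=x_0$ we have $G=K_4$, and we recover the values \eqref{eq:TL}.

Let $(g_k)$ be the random walk on $F$ with step distribution $m$.
Jensen's inequality and Theorem \ref{thm:gap} give
$$\Bigl(1-\frac1{2(q-2)}\Bigr)^k\leq\mathbf E\,c(g_k)\leq\Bigl(1-\frac1{2C(q-2)}\Bigr)^k.$$
So the expected normalised number of $q$-colourings decays exponentially, at a rate of order $1/q$.

{\bf The family of Brothier and Jones.}
Following \cite{BJ19b}, let $\fH$ have an orthonormal basis $\delta_w$ indexed by the words in two letters $a,b$.
For $0\leq\alpha\leq1$ put
$$R\delta_\varnothing:=\alpha\,\delta_\varnothing\ot\delta_\varnothing+\sqrt{1-\alpha^2}\,\delta_a\ot\delta_b,\qquad R\delta_w:=\delta_{aw}\ot\delta_{bw}\quad(w\neq\varnothing).$$
Consider the basis tensors occurring in $(R\ot1)R\delta_w$ and in $(1\ot R)R\delta_{w'}$.
Apart from $\delta_\varnothing^{\ot3}$, their middle word begins with $b$ in the first case and with $a$ in the second.
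Hence $c(x_0)=\alpha^4p$ and $c(x_1)=\alpha^6p$, where $p$ is the projection onto $\C\delta_\varnothing$.
Thus $\dft(R)=4-2\alpha^4-2\alpha^6$, and Theorem \ref{thm:gap} gives
$$\gap(\pi_R)\asymp1-\alpha.$$
For $\alpha=0$ the vector $\delta_\varnothing$ generates the regular representation.
The lower bound of Theorem \ref{thm:gap} therefore implies that $F$ is not amenable.

{\bf Pythagorean representations.}
Let $A,B$ be operators on $\fH\neq0$ with $A^*A+B^*B=1$.
On $\C\Omega\oplus\fH$ put $R\Omega:=\Omega\ot\Omega$ and $R\xi:=A\xi\ot\Omega+\Omega\ot B\xi$.
The tensors with exactly one factor in $\fH$ span a subrepresentation of $\pi_R$, which is the Pythagorean representation of $(A,B)$.
The following observation is presumably well known.
It shows that, in contrast with Theorem \ref{thm:induced}(1), the theorem of \cite{BW25} has no analogue for weak containment within this class.

\begin{proposition}\label{prop:pyth}
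Let $p$ be an infinite binary word that is not eventually constant, with stabiliser $F_p$.
Every Pythagorean representation is weakly equivalent to the quasi-regular representation on $\ell^2(F/F_p)$.
\end{proposition}

\begin{proof}
A Pythagorean representation is the restriction to $F$ of a unital representation of the Cuntz algebra $\mathcal O_2=C^*(s_0,s_1)$ \cite[Proposition 7.1]{BJ19a}.
Here $[t,s]$ is identified with $\sum_is_{\omega_i}s_{\nu_i}^*$, where the $\nu_i$ are the leaves of $s$ and the $\omega_i$ are those of $t$.

Let $O$ be the set of infinite words sharing a tail with $p$.
The formula $s_i\delta_w:=\delta_{iw}$ defines a representation of $\mathcal O_2$ on $\ell^2(O)$, whose restriction to $F$ is the permutation representation.
Any two elements of $O$ can be written $\nu w$ and $\omega w$, where $\nu$ and $\omega$ each contain both digits.
So $F$ acts transitively on $O$.
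Since $\mathcal O_2$ is simple \cite{Cun77}, the two representations give the same norm on $\C[F]$.
\end{proof}

The group $F_p$ contains a copy of $F$, so it is not amenable.

\end{document}
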